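\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\hx}{{\hat{\mathbf x}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Densities of excited states]{Cusp Conditions at Every Order of
Vanishing and a Hohenberg--Kohn Theorem for Excited States of Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorem of Hohenberg and Kohn rests on the variational principle and
does not cover excited states. We show that for atoms and molecules no
variational principle is needed. The one-electron density of any
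eigenfunction, restricted to any open set, determines the number of
electrons and the positions and charges of the nuclei. So does the density
of a stationary mixture, or the evolving density of a wave packet, of
bounded energy. The proof uses non-isotropic cusp conditions which remain
valid when the density vanishes at a nucleus. For neutral and positively
charged molecules we also prove that the density determines the energy for
all but finitely many discrete levels, and for all discrete levels after an
arbitrarily small perturbation by point charges.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $N$ electrons move in the field of $K$ clamped nuclei with distinct
positions $R_k\in\R^3$ and real charges $Z_k>0$. The Hamiltonian is
\begin{equation}\label{H}
 H=H_N=\sum_{j=1}^N\big(-\Delta_j+v(x_j)\big)+\sum_{i<j}\frac1{|x_i-x_j|},
 \quad v(x)=-\sum_{k=1}^K\frac{Z_k}{|x-R_k|}.
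\end{equation}
We write $H=-\Delta+V$ and call the pair $(N,v)$ a \emph{molecule}. The
operator acts on $\bigwedge^NL^2(\R^3;\C^2)$, and its domain consists of the
antisymmetric functions in the Sobolev space $H^2$. A point of $\R^{3N}$ is
written $\bx=(x_1,\dots,x_N)$, and $\hx_j$ is obtained from it by omitting
$x_j$. We put $Z(a)=Z_k$ if $a=R_k$, and $Z(a)=0$ if $a\in\R^3$ is not the
position of a nucleus.

The density of a wave function $\psi$ is
\[
 \rho_\psi(x)=N\int_{\R^{3N-3}}|\psi(x,\hx_1)|^2\,d\hx_1,
\]
with $|\cdot|$ the norm in spin space. Eigenfunctions will be normalized.
More generally, a \emph{state of bounded energy} is an operator
$\Gamma=\sum_m|\psi_m\ra\la\psi_m|$ of trace one such that all $\psi_m$ lie
in the spectral subspace of $H$ for one bounded interval. Its density at
time $t$ is
\[
 \rho_t=\sum_m\rho_{e^{-itH}\psi_m}.
\]
This includes eigenfunctions, embedded or not, their mixtures, and wave
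packets in the continuum.

The density of an eigenfunction is real analytic away from the nuclei
\cite{FHHS04}. At a nucleus $a$ its spherical average
$\widetilde\rho_a(r)=\int_{\mathbb S^2}\rho(a+r\omega)\,d\omega$ obeys the
cusp condition \cite{Kato,Steiner}
\begin{equation}\label{kato}
 \widetilde\rho_a{}'(0)=-Z(a)\,\widetilde\rho_a(0).
\end{equation}
Fournais, M.~and T.~Hoffmann-Ostenhof and \O stergaard S\o rensen
\cite{FHHS07} removed the averaging. For exponentially decaying
eigenfunctions they proved that $e^{\sum Z_k|x-R_k|}\rho\in C^{1,1}$, and
they derived non-isotropic cusp conditions of first and second order. For
further derivatives see \cite{FHS08,FS21}.

One motive for such results is the wish to describe a molecule by $\rho$
instead of $\psi$. For ground states this is justified by the theorem of
Hohenberg and Kohn \cite{HK,Lieb,Garrigue}, according to which $\rho$
determines the external potential, and hence the energy. For excited states
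and general potentials the statement is false \cite{GB}. For the potentials
\eqref{H} there is another argument, attributed to E.~Bright Wilson
\cite{Lowdin}: the cusps of $\rho$ locate the nuclei, and \eqref{kato} gives
their charges. Ayers, Levy and Nagy \cite{ALN} based a density functional
theory for all excited states of Coulomb systems on this argument, together
with the assertion that the decay rate of $\rho$ reveals the energy.

Both steps have a gap. First, the density of an excited state can vanish at
a nucleus, and then \eqref{kato} is empty. Replacements were derived by Nagy
and Sen \cite{NS} from formal expansions, but to our knowledge it has not
been proved that the density of an arbitrary eigenfunction detects every
nucleus. Secondly, the distance to the ionization threshold gives in general
only a lower bound on the decay rate \cite{AHHM}, since an eigenfunction can
decay at a rate set by a higher threshold \cite{FH}. We close the first gap
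completely. We close the second for all but finitely many discrete levels of
every neutral or positive molecule, and for all discrete levels of a generic
one.

Our main theorem reads as follows.

\begin{thm}\label{thm:HK}
Let $(N,v)$ and $(N',v')$ be molecules with Hamiltonians $H$ and $H'$.
\begin{itemize}
\item[(i)] If an eigenfunction of $H$ and an eigenfunction of $H'$ have
densities which agree on a non-empty open set, then $N=N'$ and $v=v'$.
\item[(ii)] The same conclusion holds if there are states of bounded energy
for $H$ and for $H'$ such that $\rho_t=\rho'_t$ on $\R^3$ for all $t$ in a
set with a finite accumulation point.
\end{itemize}
\end{thm}

\begin{remark}
Nothing is assumed about the eigenvalues, their multiplicities or the decay
of the eigenfunctions. In (ii) the two initial states need not be equal, in
contrast to theorems of Runge--Gross type \cite{RG}, which concern general
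time-dependent potentials. See \cite{LLO} for recent progress on those.
\end{remark}

Theorem~\ref{thm:HK} follows from a cusp condition that is never empty.

\begin{thm}\label{thm:cusp}
Let $\Gamma$ be a state of bounded energy and let $a\in\R^3$. There are an
integer $\ell\ge0$ and a set $\mathcal T\subset\R$ without finite
accumulation points such that, for $t\notin\mathcal T$ and all
$\varepsilon>0$,
\begin{equation}\label{cusp}
 \rho_t(a+x)=\Big(1-\frac{Z(a)}{\ell+1}\,|x|\Big)p(x)+q(x)
 +O(|x|^{2\ell+2-\varepsilon})\quad\text{as }x\to0.
\end{equation}
Here $p$ and $q$ are homogeneous polynomials of degrees $2\ell$ and
$2\ell+1$, depending on $t$, with $p\ge0$ and $p\not\equiv0$. In particular
the spherical average $\widetilde\rho_a$ of $\rho_t$ vanishes at $r=0$ to
order exactly $2\ell$, and
\begin{equation}\label{Zformula}
 Z(a)=-(\ell+1)\,\frac{d}{dr}\log\big(r^{-2\ell}\widetilde\rho_a(r)\big)
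 \Big|_{r=0}.
\end{equation}
If $\Gamma$ commutes with $H$, one can take $\mathcal T=\emptyset$.
\end{thm}

\begin{remark}
\leavevmode
\begin{enumerate}
\item[(i)] For $\ell=0$, \eqref{cusp} is the first order non-isotropic cusp
condition of \cite{FHHS07}, now without a decay assumption. Hydrogenic
eigenfunctions show that every $\ell$ occurs. Corresponding statements for
$\psi$ itself go back to \cite{PBB,HHS}. They concern a single point of
configuration space, whereas $\rho$ is an integral over a set containing
collisions of all orders.
\item[(ii)] The set $\mathcal T$ cannot be dispensed with. For $N=K=1$ and
$r=|x-R_1|$, the superposition
\[
 e^{-Zr/2}-\big(1-\tfrac Z4r\big)e^{-Zr/4}
 =\tfrac{Z^2}{32}\,r^2\big(1-\tfrac Z3r+O(r^2)\big)
\]
of the $1s$ and $2s$ states has a density vanishing to order four. At $t=0$
the right side of \eqref{Zformula} would give the wrong charge $2Z$.
\end{enumerate}
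\end{remark}

We turn to the energy. From now on assume
\begin{equation}\label{neutral}
 N\ge2,\qquad \sum_kZ_k>N-1 .
\end{equation}
By the HVZ theorem and Zhislin's theorem \cite{Zhislin,CFKS}, the essential
spectrum of $H$ begins at $\Sigma=\inf\sigma(H_{N-1})$, this number is an
isolated eigenvalue of $H_{N-1}$ of finite multiplicity, and $H$ has
infinitely many eigenvalues below $\Sigma$. We call the latter the
\emph{discrete levels}. Define
\[
 \kappa(\rho)=\sup\Big\{\beta\ge0:\int e^{2\beta|x|}\rho(x)\,dx<\infty\Big\}.
\]
By Theorem~\ref{thm:HK}, $\Sigma$ is determined by the density of any
eigenfunction. So the next formula expresses the energy through $\rho$ alone.

\begin{thm}\label{thm:decay}
Assume \eqref{neutral}. There is $E_0<\Sigma$ such that every eigenfunction
$\psi$ with eigenvalue $E\in(E_0,\Sigma)$ satisfies
\begin{equation}\label{Eformula}
 E=\Sigma-\kappa(\rho_\psi)^2 .
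\end{equation}
No eigenfunction of another discrete level has the density $\rho_\psi$.
\end{thm}

For the finitely many levels below $E_0$ the energy can be found from the
density together with its static response. Let $\psi$ belong to a discrete
level $E$, let $\Pi$ be the projection onto the eigenspace, and put
$\mathcal R=(H-E)^{-1}(1-\Pi)$. For a function $W$ on $\R^3$ let
\[
 \chi_\psi(W)=\Big\la\sum_jW(x_j)\psi,\ \mathcal R\sum_jW(x_j)\psi\Big\ra .
\]

\begin{thm}\label{thm:response}
Let $e_1,e_2,e_3$ be the standard basis of $\R^3$. Then
\begin{equation}\label{response}
 E=\int(v+x\cdot\nabla v)\rho_\psi\,dx
 -\frac14\sum_{i=1}^3\lim_{|k|\to\infty}
 k^4\Big(\chi_\psi(e^{ike_i\cdot x})-\frac N{k^2}\Big).
\end{equation}
\end{thm}

That the kinetic energy appears in the response at large wave vectors is
known for the electron gas \cite{Holas}. We use \eqref{response} to separate
the remaining levels. Let $\mathcal W$ be the set of finite sums
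\[
 w(x)=-\sum_i\frac{z_i}{|x-y_i|},\quad z_i\ge0,\qquad\text{and put }
 |w|=\sum_iz_i(1+|y_i|).
\]
Call a molecule \emph{separating} if eigenfunctions of different discrete
levels never have the same density.

\begin{thm}\label{thm:generic}
Assume \eqref{neutral} and let $\varepsilon>0$. There are $w_0\in\mathcal W$
with $|w_0|<\varepsilon$ and $\varepsilon'>0$ such that $(N,v+w_0+w)$ is
separating for all $w\in\mathcal W$ with $|w|<\varepsilon'$.
\end{thm}

\begin{remark}
\leavevmode
\begin{enumerate}
\item[(i)] By Theorem~\ref{thm:HK} there is a single map
$\rho\mapsto(N,v,E)$, defined on the densities of all discrete eigenstates
of all separating molecules. Hence $F[\rho]=E-\int v\rho$ is a universal
functional for ground and excited states, as postulated in \cite{ALN}.
Theorem~\ref{thm:generic} says that the separating molecules are generic.
\item[(ii)] The results on the energy fall short of Theorem~\ref{thm:HK} in
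two respects. The perturbation $w_0$ adds nuclei of small, non-integer
charge, and for a prescribed molecule we do not exclude that two of the
finitely many levels below $E_0$ share a density. Also, eigenvalues
$E\ge\Sigma$ are not covered.
\end{enumerate}
\end{remark}

The proofs are in Section~\ref{sec:proofs}. The decay estimates there adapt
the method of Froese and Herbst \cite{FH}, and their uniformity under
perturbations is in the spirit of \cite{AHS}. Minimizing multiplicities over
small perturbations is the familiar device of \cite{Albert}.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Translate so that $a=0$, and write $Z=Z(0)$. All $O$-bounds refer to
$x\to0$, and $\varepsilon\in(0,\frac12)$ is arbitrary.

\emph{Step 1: a stationary equation.} Let $M>0$ be a bound for $|H|$ on the
spectral subspace containing the $\psi_m$. The family
\[
 \Psi=\big(\sqrt N\,(2M)^{-n}H^n\psi_m\big)_{m,\;n\ge0}
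\]
belongs to $H^2(\R^{3N};\mathcal K)$, where
$\mathcal K=\C^{2^N}\otimes\ell^2\otimes\ell^2$. It satisfies
$H\Psi=B\Psi$, with the bounded operator $(B\xi)_n=2M\xi_{n+1}$ on
$\mathcal K$. The operators
\[
 L_t\xi=\sum_{n\ge0}\frac{(-2iMt)^n}{n!}\,\xi_n
\]
are bounded and entire in $t$, and $L_t\Psi=(\sqrt Ne^{-itH}\psi_m)_m$. If
$L_t\xi=0$ for all $t$, then $\xi=0$.

Let $\mathfrak h=L^2(\R^{3N-3};\mathcal K)$ and
$A=(1-\Delta_{\hx_1})^{1/2}$, and put $u(x)=\Psi(x,\cdot)\in\mathfrak h$.
Then $\rho_t(x)=\|L_tu(x)\|^2$ and
\[
 (-\Delta_x+A^2)u=f,\qquad f=(1+B-V)u\in L^2(\R^3;\mathfrak h).
\]
Hardy's inequality in the variables $\hx_1$ gives, for small $|x|$,
\begin{equation}\label{fg}
 f(x)=\frac Z{|x|}\,u(x)+g(x),\qquad\|g(x)\|\le C\|Au(x)\|.
\end{equation}
We use the kernel $G$ and the coefficients $c_\nu$ of Lemma~\ref{lem:taylor}.

By Sobolev's embedding $u$ is bounded and continuous, and
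$Au\in L^6(\R^3;\mathfrak h)$. Insert \eqref{fg} into $Au=AG*f$. As
$\|AG\|\in L^{6/5}$, the term $g$ and the part of $f$ away from $0$ give
contributions bounded near $0$. The term $Zu/|x|$ contributes
$O(|x|^{-\varepsilon})$ by Lemma~\ref{lem:taylor}. Hence
$\|f(x)\|=O(|x|^{-1})$.

\emph{Step 2: the leading term.} Consider the statement
\begin{equation}\tag{$\mathrm I_\ell$}
 \|f(x)\|=O(|x|^{\ell-1-\varepsilon})\ \text{ for all }\varepsilon,
 \qquad c_\nu=0\ \text{ for }|\nu|<\ell .
\end{equation}
We have just shown $(\mathrm I_0)$. Assume $(\mathrm I_\ell)$ and put
$P(x)=\sum_{|\nu|=\ell}c_\nu x^\nu$. By Lemma~\ref{lem:taylor} the
coefficients of $P$ lie in $D(A^s)$ for all $s<1$, and
\begin{equation}\label{three}
\begin{gathered}
 \|u(x)-P(x)\|=O(|x|^{\ell+1-\varepsilon}),\\
 \|Au(x)\|=O(|x|^{\ell-\varepsilon}),\qquad
 \|A^{1+\varepsilon}u(x)\|=O(|x|^{\ell-2\varepsilon}).
\end{gathered}
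\end{equation}
If $P=0$, then \eqref{fg} and \eqref{three} imply $(\mathrm I_{\ell+1})$.

Suppose that $P=0$ for every $\ell$. Then $\|u(x)\|=O(|x|^n)$ for all $n$.
Choose $\hx_1^0$ with distinct entries, none of which is $0$ or a nucleus.
The function $\Phi=e^{Z|x_1|/2}\Psi\in H^2_{\rm loc}$ vanishes to infinite
order, in the $L^2$ sense, at $(0,\hx_1^0)$. It solves
\[
 \Delta\Phi=Z\frac{x_1}{|x_1|}\cdot\nabla_1\Phi
 +\Big(V+\frac Z{|x_1|}-\frac{Z^2}4-B\Big)\Phi ,
\]
so $|\Delta\Phi|\le C(|\nabla\Phi|+|\Phi|)$ near that point. By Aronszajn's
strong unique continuation theorem \cite{Aronszajn},
\cite[Theorem 17.2.6]{Hormander}, $\Phi$ vanishes there on an open set.
(The theorem holds for $\mathcal K$-valued functions, because its $L^2$
Carleman estimate can be summed over the components.) The set on which $V$
is smooth is connected and has full measure, so the same theorem gives
$\Psi=0$. This is a contradiction.

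Thus there is an $\ell$ for which $(\mathrm I_\ell)$ holds and $P\ne0$. The
entire function $t\mapsto L_tP$ is not identically zero. We let $\mathcal T$
be the set of its real zeros.

\emph{Step 3: the cusp.} Fix $t\notin\mathcal T$, and put $U=L_tu$ and
$Q=L_tP\ne0$. We do not expand $U$ further in norm, but only after pairing
it with a coefficient $b$ of $Q$. Let $\varphi(x)=\la b,U(x)\ra$ and
$h(x)=\la b,Q(x)\ra$. Since $L_t$ commutes with $A$ and
$b\in D(A^{1-\varepsilon})$,
\[
 -\Delta\varphi=\frac Z{|x|}\varphi+\la b,L_tg\ra
 -\la A^{1-\varepsilon}b,L_tA^{1+\varepsilon}u\ra .
\]
So \eqref{fg} and \eqref{three} yield
\[
 \varphi=h+O(|x|^{\ell+1-\varepsilon}),\qquad
 -\Delta\varphi=\frac Z{|x|}\,h+O(|x|^{\ell-2\varepsilon}).
\]
As $r\downarrow0$, the function $r^{-\ell}\varphi(rx)$ tends to $h$ and its
Laplacian tends to $0$, both in $L^1_{\rm loc}$. Hence $h$ is harmonic, and
therefore $\Delta(|x|h)=2(\ell+1)h/|x|$. It follows that
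\[
 \varphi_1=\varphi-\Big(1-\frac{Z|x|}{2(\ell+1)}\Big)h
\]
satisfies $\varphi_1=O(|x|^{\ell+1-\varepsilon})$ and
$\Delta\varphi_1=O(|x|^{\ell-2\varepsilon})$. Apply Lemma~\ref{lem:taylor},
with $\mathfrak h=\C$ and $A=1$, to $\varphi_1$ times a smooth cut-off. It
shows that $\varphi_1$ is a polynomial of degree at most $\ell+1$, up to
$O(|x|^{\ell+2-2\varepsilon})$. By the bound on $\varphi_1$, this polynomial
is homogeneous of degree $\ell+1$. Summing over the coefficients of $Q$, we
find
\[
 \la Q(x),U(x)\ra=\Big(1-\frac{Z|x|}{2(\ell+1)}\Big)\|Q(x)\|^2
 +q_1(x)+O(|x|^{2\ell+2-2\varepsilon}),
\]
where $q_1$ is a homogeneous polynomial of degree $2\ell+1$. Now
\[
 \rho_t=2\re\la Q,U\ra-\|Q\|^2+\|U-Q\|^2 ,
\]
and the last term is $O(|x|^{2\ell+2-2\varepsilon})$ by \eqref{three}. This
proves \eqref{cusp}, with $p=\|Q\|^2$ and $q=2\re q_1$. As $q$ is odd, its
spherical average vanishes, and \eqref{Zformula} follows. If $\Gamma$
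commutes with $H$, then $\rho_t$ does not depend on $t$, so the conclusion
holds for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HK}]
For (ii), integration of the densities gives $N=N'$. Let $a\in\R^3$, and
choose a time $t$ at which $\rho_t=\rho_t'$ and which avoids the sets
$\mathcal T$ of both states at $a$. The order of vanishing of
$\widetilde\rho_a$ shows that the two values of $\ell$ coincide, and then
\eqref{Zformula} gives $Z(a)=Z'(a)$. Hence $v=v'$.

In (i), both densities are continuous on $\R^3$ and real analytic outside a
finite set \cite{FHHS04}. So they agree everywhere, and (ii) applies.
\end{proof}

In the rest of this section \eqref{neutral} is assumed. Let $\delta>0$ be
the distance from $\Sigma$ to the rest of the spectrum of $H_{N-1}$. By the
HVZ theorem, $H_{N-2}\ge\Sigma+\delta$, where $H_0=0$. For $w\in\mathcal W$
we write $H(w)$, $\Sigma(w)$, $\delta(w)$ for the quantities belonging to
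$v+w$. For an eigenfunction put
\[
 \alpha(\psi)=\sup\{\alpha\ge0:e^{\alpha|\bx|}\psi\in L^2\}.
\]
If its eigenvalue is $E<\Sigma$, then \cite{CT,Agmon}
\begin{equation}\label{CT}
 \kappa(\rho_\psi)^2\ge\alpha(\psi)^2\ge\Sigma-E .
\end{equation}

Let $S=\bx\cdot\nabla+3N/2$ and
$\mathcal C=\mathcal C_N=-2\Delta-\bx\cdot\nabla V$. By Hardy's inequality
$\mathcal C$ is a bounded form on $H^1$. Passing from $v$ to $v+w$ changes
it by $O(|w|)$ as such a form, and changes $H$ by $O(|w|)$ as a map
$H^2\to L^2$. With $\la\bx\ra=(1+|\bx|^2)^{1/2}$, integration by parts gives
\begin{equation}\label{comm}
 \la\xi,\mathcal C\xi\ra=2\re\la S\xi,H\xi\ra
 \qquad\text{if }\la\bx\ra\xi\in H^2 .
\end{equation}
In particular $\mathcal C$ vanishes on the eigenspace of any discrete level
(the virial theorem).

For $0<\eta\le\frac12$ choose smooth functions $J_0,\dots,J_N$ with
$\sum J_j^2=1$, homogeneous of degree zero for $|\bx|\ge1$, as follows. For
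$j\ge1$, the function $J_j$ is symmetric in $\hx_j$, is supported in the
cone $|\hx_j|\le\eta|x_j|$, and equals $1$ where $|\hx_j|\le\eta|x_j|/2$ and
$|\bx|\ge1$. The function $J_0$ is symmetric. At a point of
$\operatorname{supp}J_0$ with $|\bx|\ge1$, at least two electrons satisfy
$|x_i|\ge c|\bx|$. Localize further according to this pair by the IMS
formula, and drop its kinetic energy and all repulsions in which it takes
part. This gives
\begin{equation}\label{twofar}
 \la\xi,H\xi\ra\ge(\Sigma+\delta-C/R)\|\xi\|^2
\end{equation}
for $R\ge1$ and all antisymmetric $\xi\in H^1$ supported in
$\operatorname{supp}J_0\cap\{|\bx|\ge R\}$.

The first lemma is the Mourre estimate \cite{PSS} just above $\Sigma$. We
include a proof because only antisymmetric thresholds may enter.

\begin{lemma}\label{lem:mourre}
Let $\mu\in(\Sigma,\Sigma+\delta)$, and let $\xi_n\in D(H)$ be normalized,
with $\xi_n\rightharpoonup0$ and $(H-\mu)\xi_n\to0$. Then
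$\la\xi_n,\mathcal C\xi_n\ra\to2(\mu-\Sigma)$.
\end{lemma}

\begin{proof}
The $\xi_n$ are bounded in $H^2$ and tend to $0$ in $H^1_{\rm loc}$. Since
the derivatives of $J_j$ vanish at infinity, $(H-\mu)J_j\xi_n\to0$ for all
$j$. By \eqref{twofar}, $J_0\xi_n\to0$ in $L^2$, and then in $H^2$.

Let $j\ge1$. On $\operatorname{supp}J_j$, the terms of $V$ and of
$\bx\cdot\nabla V$ which contain $x_j$ tend to zero at infinity. Hence
\[
 (-\Delta_j+H_{N-1}-\mu)J_j\xi_n\to0,
\]
with $H_{N-1}$ acting on $\hx_j$. Let $\Pi_j$ be the projection onto its
lowest eigenspace. On the antisymmetric functions of $\hx_j$ in the range of
$1-\Pi_j$, the displayed operator is at least $\Sigma+\delta-\mu>0$. So
$J_j\xi_n-\Pi_jJ_j\xi_n\to0$ in $H^2$. The IMS formula now gives
\[
 \la\xi_n,\mathcal C\xi_n\ra=\sum_{j=1}^N
 \la\Pi_jJ_j\xi_n,(-2\Delta_j+\mathcal C_{N-1})\Pi_jJ_j\xi_n\ra+o(1).
\]
Here $\Pi_j\mathcal C_{N-1}\Pi_j=0$ by the virial theorem, and
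$(-\Delta_j+\Sigma-\mu)\Pi_jJ_j\xi_n\to0$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:FH}
Let $\alpha>0$ and $E+\alpha^2\in(\Sigma,\Sigma+\delta)$. There is
$\gamma\in(0,\alpha)$ with the following property. Suppose that
$H(w)\psi=E'\psi$ with $|w|\le\gamma$ and $|E'-E|\le\gamma$. Let
$F(\bx)=f(\la\bx\ra)$, where $f$ is smooth and
\[
 |f'(r)-\alpha|+r|f''(r)|+r^2|f'''(r)|\le\gamma\qquad(r\ge1).
\]
If $\la\bx\ra e^F\psi\in L^2$, then
$\|e^F\psi\|\le\gamma^{-1}\|1_{\{|\bx|\le1/\gamma\}}e^F\psi\|$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $\gamma=1/n$, and the normalized
functions $\xi_n=e^F\psi/\|e^F\psi\|$ tend weakly to $0$. We suppress the
index $n$ on $F$, $w$ and $E'$. Write $\nabla F=g\,\bx$ with
$g=f'(\la\bx\ra)/\la\bx\ra>0$. Then
\begin{equation}\label{conj}
 \big(H(w)-|\nabla F|^2-E'\big)\xi_n=-(2gS+\bx\cdot\nabla g)\xi_n .
\end{equation}
The operator on the right is of first order, with uniformly bounded
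coefficients. So the $\xi_n$ are bounded in $H^2$ and tend to $0$ in
$H^1_{\rm loc}$. By elliptic regularity $\la\bx\ra\xi_n\in H^2$. From
\eqref{comm} for $H(w)$ and from \eqref{conj} we get
\[
 \la\xi_n,\mathcal C\xi_n\ra=-4\|g^{1/2}S\xi_n\|^2
 +\big\la\xi_n,\big((\bx\cdot\nabla)^2g
 -\bx\cdot\nabla|\nabla F|^2\big)\xi_n\big\ra+o(1).
\]
The function in the second term is $O(\la\bx\ra^{-1}+1/n)$, so this term
tends to $0$. Therefore $\limsup\la\xi_n,\mathcal C\xi_n\ra\le0$, and
$\|g^{1/2}S\xi_n\|$ is bounded. Since $g\le C\la\bx\ra^{-1}$ and $\xi_n\to0$
in $H^1_{\rm loc}$, it follows that $gS\xi_n\to0$. Now \eqref{conj} shows
that $(H-E-\alpha^2)\xi_n\to0$. This contradicts Lemma~\ref{lem:mourre}.
\end{proof}

\begin{lemma}\label{lem:rates}
\leavevmode
\begin{itemize}
\item[(i)] If $H\psi=E\psi$ and $\alpha(\psi)>0$, then
$E+\alpha(\psi)^2\notin(\Sigma,\Sigma+\delta)$.
\item[(ii)] If $E<\Sigma$, then either \eqref{Eformula} holds or
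$\alpha(\psi)^2>\delta$.
\item[(iii)] Let $\psi_n$ be eigenfunctions of $H(w_n)$ with eigenvalues
$E_n\to\Sigma$, where $|w_n|\to0$ and $\alpha(\psi_n)^2>\delta/4$. Then a
subsequence converges in $H^2$ to an eigenfunction $\phi$ of $H$ with
eigenvalue $\Sigma$ and $\alpha(\phi)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose the contrary, and apply Lemma~\ref{lem:FH} with
$\alpha=\alpha(\psi)$ and $w=0$. With $\gamma'=\gamma/10$, the functions
\[
 f_s(r)=(\alpha-\gamma'/2)\,r+s\log(1+\gamma'r/s),\qquad s\ge1,
\]
are admissible, and they increase to $(\alpha+\gamma'/2)r$ as $s\to\infty$.
The lemma bounds $\|e^{f_s(\la\bx\ra)}\psi\|$ uniformly in $s$. By monotone
convergence $\alpha(\psi)\ge\alpha+\gamma'/2$, which is absurd.

(ii) By (i) and \eqref{CT}, either
$\alpha(\psi)^2\ge\Sigma+\delta-E>\delta$ or $\alpha(\psi)^2=\Sigma-E$. In
the second case we must show $\kappa(\rho_\psi)\le\alpha(\psi)$. If this
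fails, choose $\beta>\alpha(\psi)$ and $\eta$ such that
\[
 E+\beta^2<\Sigma+\delta,\qquad\beta\sqrt{1+\eta^2}<\kappa(\rho_\psi).
\]
Then $e^{\beta|\bx|}\psi$ is square integrable on the cones
$|\hx_j|\le\eta|x_j|$. Put
\[
 \zeta=J_0\,\theta(|\bx|/R)\,e^{\min(\beta|\bx|,n)},
\]
where $\theta$ is smooth, $\theta=0$ on $[0,1]$ and $\theta=1$ on
$[2,\infty)$. We have
$\la\zeta\psi,(H-E)\zeta\psi\ra=\int|\nabla\zeta|^2|\psi|^2$. The gradient
of $J_0\theta(|\bx|/R)$ is supported in the union of the cones and a bounded
set. So \eqref{twofar} gives
\[
 (\Sigma+\delta-C/R-E-\beta^2)\|\zeta\psi\|^2\le C_R ,
\]
uniformly in $n$. Taking $R$ large and letting $n\to\infty$, we obtain
$e^{\beta|\bx|}\psi\in L^2$, a contradiction.

(iii) Apply Lemma~\ref{lem:FH} with $E=\Sigma$, $\alpha^2=\delta/4$ and
$f(r)=\alpha r$. It shows that $\|e^{\alpha|\bx|}\psi_n\|$ is bounded for
large $n$. The $\psi_n$ are also bounded in $H^2$. So a subsequence
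converges in $L^2$, and then in $H^2$ by the eigenvalue equation. The limit
satisfies $e^{\alpha|\bx|}\phi\in L^2$ by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
If there were no such $E_0$, there would be eigenfunctions $\psi_n$
violating \eqref{Eformula}, with distinct eigenvalues $E_n\uparrow\Sigma$.
By Lemma~\ref{lem:rates}(ii) and (iii) a subsequence would converge. This is
impossible, as the $\psi_n$ are orthonormal.

Let $\psi$ belong to a level $E\in(E_0,\Sigma)$, and let $\psi'$ have the
same density and belong to a level $E'<\Sigma$. By \eqref{CT} and
\eqref{Eformula},
\[
 \Sigma-E'\le\kappa(\rho_{\psi'})^2=\Sigma-E .
\]
So $E'\ge E>E_0$. Then \eqref{Eformula} applies to $\psi'$ as well, and
$E'=E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:response}]
Let $T=\|\nabla\psi\|^2$, and let $I$ be the expectation of the electron
repulsion. The virial theorem reads $2T+I=\int(x\cdot\nabla v)\rho_\psi$.
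Since $E=T+I+\int v\rho_\psi$, we have
$E=\int(v+x\cdot\nabla v)\rho_\psi-T$. Fix a unit vector $e$ and put
$\psi_j=-ie\cdot\nabla_j\psi\in H^1$. It remains to prove that, as
$k\to+\infty$,
\begin{equation}\label{largek}
 \chi_\psi(e^{ike\cdot x})=\frac N{k^2}
 +\frac4{k^4}\sum_j\|\psi_j\|^2+o(k^{-4}).
\end{equation}
(Negative $k$ corresponds to replacing $e$ by $-e$.)

Put $X=\sum_je^{ike\cdot x_j}\psi$ and $Y=\sum_je^{ike\cdot x_j}\psi_j$.
Then $k^2X=(H-E)X-2kY$, and therefore
\begin{equation}\label{XRX}
 k^4\la X,\mathcal RX\ra=\la X,(H-E)X\ra-4k\re\la(1-\Pi)X,Y\ra
 +4k^2\la Y,\mathcal RY\ra .
\end{equation}
Products of two $H^2$ functions lie in $W^{2,1}$, and products of an $H^2$
and an $H^1$ function lie in $W^{1,1}$. Also $\sum_j\la\psi,\psi_j\ra=0$,
since the total momentum is a commutator with $H$. So the Riemann--Lebesgue
lemma gives
\begin{gather*}
 \|X\|^2=N+o(k^{-2}),\qquad\|\Pi X\|=o(k^{-2}),\\
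 \la X,Y\ra=o(k^{-1}),\qquad\|Y\|^2=\sum_j\|\psi_j\|^2+o(1).
\end{gather*}
Hence the first two terms on the right of \eqref{XRX} add up to $Nk^2+o(1)$.

For the third term write $(H-E)Y=k^2Y+r$, where
\[
 r=\sum_je^{ike\cdot x_j}\big((H-E)\psi_j-2ik\,e\cdot\nabla_j\psi_j\big).
\]
If $h\in L^2$, then $\|e^{ike\cdot x_j}h\|_{H^{-1}}\to0$. Multiplication by
$e^{ike\cdot x_j}$ has norm $O(k)$ on $H^{-1}$, so by density
$\|e^{ike\cdot x_j}h\|_{H^{-1}}=o(k)$ for every $h\in H^{-1}$. Thus
$\|r\|_{H^{-1}}=o(k)$, while $\|Y\|_{H^1}=O(k)$. Since $\mathcal R$ is
bounded from $H^{-1}$ to $H^1$,
\begin{align*}
 k^4\la Y,\mathcal RY\ra
 &=\la Y,(H-E)Y\ra-2\re\la(1-\Pi)Y,r\ra+\la r,\mathcal Rr\ra\\
 &=k^2\|Y\|^2+o(k^2).
\end{align*}
Inserting this into \eqref{XRX} proves \eqref{largek}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
We change $v$ four times by arbitrarily small elements of $\mathcal W$,
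keeping the name $v$. Each change is chosen so small that the properties
already obtained persist.

We use the following observation. Suppose that $n(w)$ takes values in the
non-negative integers, and that for each $w$ we have $n(w+w')\le n(w)$ when
$|w'|$ is small enough. If $w_1$ minimizes $n$ on
$\{|w|<\varepsilon\}$, then $n(w_1+w')=n(w_1)$ for all small $w'$. After
replacing $v$ by $v+w_1$ we say that $n$ is \emph{stable}.

\emph{Step 1.} Make the multiplicity of the lowest eigenvalue of
$H_{N-1}(w)$ stable. Then this eigenvalue does not split, and
$\delta(w)>\delta/2$ for small $w$.

\emph{Step 2.} Let $\mathcal E$ be the space of solutions of
$H\phi=\Sigma\phi$ with $\alpha(\phi)>0$. By Lemma~\ref{lem:rates}(i) and
(iii) its unit sphere is compact, so it is finite-dimensional. We arrange
that $\mathcal E=\{0\}$.

As $|y|\to\infty$, the quantity $|y|\int\rho(x)|x-y|^{-1}dx$ tends to $N$
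for the densities of normalized $\phi\in\mathcal E$. It tends to $N-1$ for
the densities of ground states $u$ of $H_{N-1}$. Both limits are uniform.
Fix $y$ such that
\begin{equation}\label{far}
 \int\frac{\rho_\phi(x)}{|x-y|}\,dx>\int\frac{\rho_u(x)}{|x-y|}\,dx
\end{equation}
for all these $\phi$ and $u$, and put $w_z=-z/|x-y|$.

Suppose that, along a sequence $z\downarrow0$, the operator $H(w_z)$ has an
eigenfunction $\psi_z$ with eigenvalue $\Sigma(w_z)$ and $\alpha(\psi_z)>0$.
Lemma~\ref{lem:rates}(i), applied to $H(w_z)$, gives
$\alpha(\psi_z)^2\ge\delta(w_z)>\delta/2$. By part (iii) we may assume that
$\psi_z\to\phi\in\mathcal E$ in $H^2$. The eigenvalue equations give
\[
 \frac{\Sigma-\Sigma(w_z)}z\,\la\phi,\psi_z\ra
 =\Big\la\phi,\sum_j\frac1{|x_j-y|}\,\psi_z\Big\ra .
\]
So $(\Sigma-\Sigma(w_z))/z$ tends to the left side of \eqref{far}. By first
order perturbation theory for $H_{N-1}$ it tends to the right side, for some
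$u$. This contradiction shows that $\mathcal E=\{0\}$ once $v$ is replaced
by $v+w_z$ with $z>0$ small.

It follows that there is $E_0<\Sigma$ such that, for all small $w$, formula
\eqref{Eformula} holds for every eigenfunction of $H(w)$ with eigenvalue in
$(E_0,\Sigma(w))$. Otherwise Lemma~\ref{lem:rates}(ii) and (iii) would
produce a non-zero element of $\mathcal E$. We may assume that
$E_0\notin\sigma(H(w))$ for small $w$. As in the proof of
Theorem~\ref{thm:decay}, two different discrete levels of $H(w)$ can then
share a density only if both lie below $E_0$.

\emph{Step 3.} The total multiplicity of the spectrum of $H(w)$ below $E_0$
is finite and constant for small $w$. Subtract from it the number of
distinct eigenvalues below $E_0$, and make the difference stable. Then these
eigenvalues $E_1(w)<\dots<E_m(w)$ do not split under any further small
perturbation in $\mathcal W$. By first order perturbation theory, the
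compression of $\sum_j|x_j-y|^{-1}$ to each eigenspace is a scalar, for
every $y$. Since a density is determined by its Coulomb potential, all
eigenfunctions of the level $E_a(w)$ have the same density $\rho_a(w)$. It
depends continuously on $w$ in $L^1$.

\emph{Step 4.} Make the number of pairs $a<b$ with $\rho_a(w)=\rho_b(w)$
stable. We claim that it is zero, which will prove the theorem. If it is
not, there is a pair $a<b$ with $\rho_a(w)=\rho_b(w)$ for all small $w$.

Fix $y_1,y_2\in\R^3$ and take $w=-z_1/|x-y_1|-z_2/|x-y_2|$. By the
Hellmann--Feynman formula, $E_a(w)-E_b(w)$ is constant for small
$z_1,z_2\ge0$. On the other hand,
\[
 E_a(w)=E_a(0)+\int w\,\rho_a(0)\,dx-\chi_a(w)+O\big((z_1+z_2)^3\big),
\]
where $\chi_a$ is the mean of $\chi_\psi$ over an orthonormal basis of the
eigenspace. Hence $\chi_a(w)=\chi_b(w)$. By polarization, $\chi_a=\chi_b$ on
all real linear combinations of the functions $|x-y|^{-1}$.

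For $\psi\in H^2$ the map $y\mapsto|x_j-y|^{-1}\psi$ is continuous into
$L^2$. Every $W\in C_0^\infty(\R^3)$ is the Coulomb potential of
$-\Delta W/4\pi$. So $\chi_a(W)=\chi_b(W)$ for all real
$W\in C_0^\infty(\R^3)$, and by dominated convergence also for
$W=\cos(ke\cdot x)$ and $W=\sin(ke\cdot x)$. Moreover,
\[
 \chi_\psi(e^{ike\cdot x})+\chi_\psi(e^{-ike\cdot x})
 =2\chi_\psi(\cos(ke\cdot x))+2\chi_\psi(\sin(ke\cdot x)).
\]
Average \eqref{response} over the two eigenspaces and over the sign of $k$.
Since $\rho_a(0)=\rho_b(0)$, we obtain $E_a(0)=E_b(0)$, a contradiction.
\end{proof}

\appendix
\section{A lemma on Taylor expansions}

The following is an operator-valued version of a classical lemma on
Newtonian potentials \cite{Bers}. Let $A\ge1$ be selfadjoint on a Hilbert
space $\mathfrak h$. The inverse of $-\Delta_x+A^2$ on
$L^2(\R^3;\mathfrak h)$ is convolution with
$G(x)=e^{-|x|A}/(4\pi|x|)$. By the spectral theorem,
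\begin{equation}\label{G}
 \|A^s\partial^\nu G(x)\|\le C_{s,\nu}\,|x|^{-1-s-|\nu|}e^{-|x|/2},
 \qquad s\ge0 .
\end{equation}

\begin{lemma}\label{lem:taylor}
Let $f\in L^2(\R^3;\mathfrak h)$ satisfy $\|f(x)\|\le C|x|^\beta$ for
$|x|\le r_0$, where $\beta>-2$. Put $u=G*f$ and
\[
 c_\nu=\frac1{\nu!}\int(\partial^\nu G)(-y)f(y)\,dy,\qquad|\nu|<\beta+2 .
\]
Then $c_\nu\in D(A^s)$ for $0\le s<\beta+2-|\nu|$. If $0\le s<2$ and
$\sigma=\beta+2-s$ is not an integer, then
\[
 \Big\|A^su(x)-\sum_{|\nu|<\sigma}x^\nu A^sc_\nu\Big\|\le C'|x|^\sigma
 \qquad\text{for }0<|x|\le r_0/2 .
\]
\end{lemma}

\begin{proof}
The first statement is immediate from \eqref{G}. For the second, let $n$ be
the least non-negative integer larger than $\sigma$. The vector to be
estimated is the integral of $f(y)$ against the difference between
$A^sG(x-y)$ and its Taylor terms in $x$ of order less than $n$.

For $|y|\ge2|x|$ this difference has norm at most
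$C|x|^n|y|^{-1-s-n}e^{-|y|/4}$. Since $n>\sigma$, this region contributes
$O(|x|^\sigma)$. For $|y|\le2|x|$ we estimate each term separately. The
integrals
\[
 \int_{|y|\le2|x|}|x-y|^{-1-s}|y|^\beta\,dy
 \quad\text{and}\quad
 |x|^{|\nu|}\int_{|y|\le2|x|}|y|^{\beta-1-s-|\nu|}\,dy
\]
converge, because $s<2$ and $|\nu|<\sigma$. By scaling, both are constant
multiples of $|x|^\sigma$.
\end{proof}

\end{document}
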